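\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[The arboreal Galois groups of $-2z^3+3z^2$]{A short computation of
the arboreal Galois groups of a cubic postcritically finite polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benedetto, Faber, Hutz, Juul, and
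Yasufuku that determines the Galois groups of the iterates of $-2z^3+3z^2$
over a number field, for basepoints satisfying a local condition at $2$ and
$3$. At each level of the preimage tree, a quadratic extension of local fields
supplies one Galois element. A single commutator, together with transitivity,
then produces the whole level. The same argument works under a weaker
hypothesis, over any field of characteristic other than $2$ and $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\geq 2$ over a field $K$, write $f^n$ for
its $n$-th iterate, and fix a basepoint $x\in K$. When $f^n(z)-x$ is
separable, joining each point to its image under $f$ turns
\[
\bigsqcup_{0\leq i\leq n} f^{-i}(x)
\]
into a regular $d$-ary tree $T_n$ with root $x$. The \emph{arboreal Galois
group} $G_n=\Gal\big(f^n(z)-x/K\big)$ is then a subgroup of $\Aut(T_n)$. Odoni
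\cite{Odoni} proved that it is all of $\Aut(T_n)$ for a generic polynomial in
characteristic zero. On the other hand, if $K$ is a number field and $f$ is
\emph{postcritically finite} (PCF), so that every critical orbit is finite,
then the index of $G_n$ tends to infinity \cite[Thm.~3.1]{Jones}.

Benedetto, Faber, Hutz, Juul, and Yasufuku \cite{BFHJY} determined $G_n$ for
the PCF polynomial
\[
f(z)=-2z^3+3z^2,
\]
which we fix from now on. The answer is a group $E_n\subseteq\Aut(T_n)$ cut
out by parity conditions; we recall it in Section~\ref{Sec: tree}. Our purpose
is to give a simpler proof of their main result \cite[Thm.~1.1]{BFHJY}.

\begin{theorem}[Benedetto--Faber--Hutz--Juul--Yasufuku]
\label{Thm: intro}
Let $x$ be an element of a number field $K$. Assume that $v_\qq(x)=1$ for some
prime $\qq\mid 3$ of $K$, and that $v_\pp(x)=\pm1$ or $v_\pp(1-x)=1$ for some
prime $\pp\mid 2$ of $K$. Then for all $n\geq 1$,
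\begin{enumerate}
\item $f^n(z)-x$ is irreducible over $K$, and
\item $\Gal\big(f^n(z)-x/K\big)\cong E_n$, compatibly with the actions on
$T_n$.
\end{enumerate}
Moreover, $E_\infty=\varprojlim E_n$ has Hausdorff dimension
\begin{equation}
\label{Eq: dimension}
\lim_{n\to\infty}\frac{\log|E_n|}{\log|\Aut(T_n)|}
=1-\frac{\log 2}{3\log 6}\approx 0.871
\end{equation}
in $\Aut(T_\infty)=\varprojlim\Aut(T_n)$.
\end{theorem}

The difficulty lies in showing that $G_n$ fills out $E_n$. The proof in
\cite[\S3]{BFHJY} checks that the local hypothesis passes from $(K,x)$ to
$(K(y),y)$ for each iterated preimage $y$, and settles $n=2$ by a separate
enumeration. It then inducts over all pairs $(K,x)$ at once. This gives an
element with prescribed action on one of the three main branches of the tree,
and two successive commutators remove its action on the other two.

Our observation is that much less control is needed. It is enough to have one
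element that fixes three sibling vertices at level $n-1$ and transposes two
children of one of them, \emph{however it acts elsewhere}
(Proposition~\ref{Prop: generation}). Such an element can be read off from a
tower of quadratic extensions of $K_\pp$ (Lemma~\ref{Lem: local}). As a
result, the induction keeps $K$ and $x$ fixed, starts at $n=1$, and uses one
commutator and no enumeration. The prime $\qq$ serves only to prove
irreducibility, and $\pp$ may be replaced by many other primes; see
Theorem~\ref{Thm: main}.

Several ingredients come from earlier work. Eisenstein's criterion at $\qq$,
the Newton polygon at $\pp$, and the symmetry $z\mapsto 1-z$ are all used in
\cite{BFHJY}. So is the idea of taking commutators with a lifted $3$-cycle, and
then squaring or cubing to remove unwanted cycles. Juul \cite[\S2.1]{Juul}
works with such lifts of odd order. Benedetto, DeGroot, Ni, Seid, Wei, and
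Winton \cite{BDNSWW} study related groups for cubics with colliding critical
points. Step~2 of our Proposition~\ref{Prop: generation} has a counterpart in
their Lemma~4.2, and they also correct signs by relabeling the tree, as we do
in Lemma~\ref{Lem: upper}.

The results of \cite{BFHJY} have since been extended in other directions. Bouw,
Ejder, and Karemaker \cite{BEK} treat a large class of dynamical Belyi maps,
and prove a specialization theorem for rational basepoints under conditions at
four distinct primes. Peng \cite{Peng} studies the chief series of $E_n$.
Hlushchanka, Lukina, and Wardell \cite{HLW} prove invariable generation for the
geometric monodromy groups of many PCF cubics, and Juul \cite{Juul} recovers
geometric results of \cite{BEK} from a theorem on fractal groups. The last two
papers concern a transcendental basepoint. Our proof does not rely on any of
these results.

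In Section~\ref{Sec: tree}, we describe $E_n$, verify \eqref{Eq: dimension},
and prove our criterion for a subgroup to be all of $E_n$. We complete the
proof of Theorem~\ref{Thm: intro} in Section~\ref{Sec: main}. In
Section~\ref{Sec: geometric}, we note that the geometric Galois group is a
special case of the same argument.

\section{Automorphisms of the tree}
\label{Sec: tree}

Let $T_n$ be the ternary rooted tree whose root is at level $0$ and whose $3^n$
leaves are at level $n$. Vertices with the same parent are \emph{siblings}. Fix
a \emph{labeling}, that is, an ordering $y_1,y_2,y_3$ of the children of each
vertex $y$ that is not a leaf.

For $\sigma\in\Aut(T_n)$ and such a vertex $y$, define $\sigma_y\in\fS_3$ by
the rule that $\sigma$ sends the $i$-th child of $y$ to the $\sigma_y(i)$-th
child of $\sigma(y)$. The permutations $\sigma_y$ determine $\sigma$, and they
can be prescribed arbitrarily. We say that $\sigma$ is \emph{odd at $y$} if
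$\sigma_y$ is odd, and we use ``even at $y$,'' ``a $3$-cycle at $y$,'' and so
on in the same way. The map $\sigma\mapsto\sigma_y$ is a homomorphism on the
stabilizer of $y$. If $\sigma$ fixes $y$, then $\gamma\sigma\gamma^{-1}$ fixes
$\gamma(y)$, and its cycle type there is that of $\sigma_y$.

The groups of \cite{BFHJY} are given recursively by
\[
E_1=\Aut(T_1),\qquad E_n=\big(E_{n-1}\wr\Aut(T_1)\big)\cap\ker(\sgn_2),
\]
where $\sgn_2$ is the sign of the action on the nine vertices at level~$2$.
Unwinding the recursion, $\sigma\in E_n$ means that the permutation
$(i,j)\mapsto(\sigma_y(i),\sigma_{y_i}(j))$ of $\{1,2,3\}^2$ is even for every
$y$ of level at most $n-2$. The sign of this permutation is
$\sgn(\sigma_y)^3\prod_i\sgn(\sigma_{y_i})$. Hence $\sigma\in E_n$ if and only
if
\begin{equation}
\label{Eq: parity}
\sgn(\sigma_{y_1})\sgn(\sigma_{y_2})\sgn(\sigma_{y_3})=\sgn(\sigma_y)
\quad\text{for all $y$ of level at most $n-2$.}
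\end{equation}

\begin{proposition}
\label{Prop: dimension}
Equation~\eqref{Eq: dimension} holds.
\end{proposition}

\begin{proof}
Choose the permutations $\sigma_y$ from the root outward. There are $6$ choices
at the root. For each of the $m=(3^{n-1}-1)/2$ vertices $y$ of level at most
$n-2$, there are then $216$ choices of
$(\sigma_{y_1},\sigma_{y_2},\sigma_{y_3})$, of which $108$ satisfy
\eqref{Eq: parity}. Thus $|E_n|=6\cdot108^m$ and $|\Aut(T_n)|=6\cdot216^m$, and
the limit is $\log 108/\log 216=1-\log 2/(3\log 6)$.
\end{proof}

The next proposition contains all of the group theory that we need.

\begin{proposition}
\label{Prop: generation}
Let $n\geq2$, and let $G$ be a subgroup of $E_n$ such that
\begin{enumerate}
\item[(a)] restriction to $T_{n-1}$ maps $G$ onto $E_{n-1}$;
\item[(b)] $G$ is transitive on the leaves of $T_n$; and
\item[(c)] some $g\in G$ fixes each of three siblings at level $n-1$ and is odd
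at one or more of them.
\end{enumerate}
Then $G=E_n$.
\end{proposition}

\begin{proof}
Let $W$ be the set of vertices at level $n-1$, and let $M$ be the kernel of the
restriction $E_n\to E_{n-1}$. By \eqref{Eq: parity}, $M$ consists of the
elements of $\fS_3^W$ that are odd at zero or two members of each triple of
siblings in $W$. Put $N=G\cap M$. By (a), it suffices to show that $N=M$.

\medskip\noindent
\textbf{Step 1.} \emph{For each pair of siblings $w,w'\in W$, some
$t_{ww'}\in N$ is a transposition at $w$ and at $w'$, and is trivial
elsewhere.}

Let $B\subseteq W$ be the triple in (c). By \eqref{Eq: parity} at the parent of
$B$, the element $g$ is odd at exactly two vertices of $B$. An automorphism of
$T_{n-1}$ that permutes $B$ cyclically and fixes all other vertices is even
everywhere, so it lies in $E_{n-1}$. Lift it to $c\in G$ using (a). Replacing
$c$ by $c^{2^k}$ for large $k$, we may assume that $c$ has odd order; it still
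permutes $B$ cyclically. Now write the commutator $h=gcg^{-1}c^{-1}$ in two
ways:
\[
h=g\cdot(cg^{-1}c^{-1})=(gcg^{-1})\cdot c^{-1}.
\]
\begin{itemize}
\item In the first product, each factor fixes $B$ pointwise and is odd at
exactly two vertices of $B$. The two pairs differ, since $c$ carries the first
to the second. So $h$ fixes $B$ pointwise and is odd at exactly two vertices of
$B$.
\item In the second product, each factor fixes $W\smallsetminus B$ pointwise.
Having odd order, each is even at every vertex of $W\smallsetminus B$. So $h$
also fixes these vertices and is even at them.
\end{itemize}
Thus $h\in N$, and $h^3$ is a transposition at two vertices of $B$ and trivial
elsewhere. By (b), $G$ is transitive on $W$. It is therefore transitive on
unordered pairs of siblings in $W$, since such a pair is determined by the
third sibling. The conjugates of $h^3$ provide the elements $t_{ww'}$.

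\medskip\noindent
\textbf{Step 2.} \emph{For each $w\in W$, some element of $N$ is a $3$-cycle at
$w$ and trivial elsewhere.}

Since $N$ is normal in $G$, its orbits on the $3^n$ leaves all have the same
size, by (b). This size is odd and at most $3$, and it is not $1$ by Step~1.
Hence $N$ is transitive on the children of $w$. Let $w',w''$ be the siblings of
$w$. After conjugating $t_{ww''}$ by an element of $N$, we may assume that
$t_{ww'}$ and $t_{ww''}$ fix different children of $w$. Their product is then a
$3$-cycle at $w$, a transposition at $w'$ and at $w''$, and trivial elsewhere.
Its square is the required element.

\medskip
By Step~2, $N$ contains $C_3^W$, where $C_3\subset\fS_3$ is the alternating
group. The elements of Step~1 generate $M/C_3^W$. Therefore $N=M$.
\end{proof}

\section{The main theorem}
\label{Sec: main}

In this section, $K$ is any field of characteristic other than $2$ and $3$, and
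$x\in K\smallsetminus\{0,1\}$. Suppose that
$f(z)-y=-2(z-y_1)(z-y_2)(z-y_3)$. The formula for the discriminant of a cubic
gives the first identity below, and evaluation at $z=0$ and $z=1$ gives the
second:
\begin{equation}
\label{Eq: identities}
\prod_{i<j}(y_i-y_j)^2=\frac{27}{4}\,y(1-y),
\qquad
\prod_{i=1}^3 y_i(1-y_i)=\frac14\,y(1-y).
\end{equation}
Because $f$ fixes $0$ and $1$, neither is an iterated preimage of $x$. By the
first identity, the preimages of $x$ therefore form a regular ternary tree.
Write $K_n=K\big(f^{-n}(x)\big)$, so that
$G_n=\Gal(K_n/K)\subseteq\Aut(T_n)$. Restriction maps $G_n$ onto $G_{n-1}$.

\begin{lemma}
\label{Lem: upper}
The tree of preimages of $x$ can be labeled so that $G_n\subseteq E_n$ for all
$n\geq1$.
\end{lemma}

\begin{proof}
Once the children of a vertex $y$ have been ordered, put
$\Delta(y)=\prod_{i<j}(y_i-y_j)\neq0$. By \eqref{Eq: identities}, the two sides
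of
\begin{equation}
\label{Eq: Delta}
\Delta(y_1)\Delta(y_2)\Delta(y_3)=\frac{27}{8}\,\Delta(y)
\end{equation}
have the same square. Exchanging the labels of two children of $y_1$ changes
the sign of the left side only. So, labeling from the root outward, we can make
\eqref{Eq: Delta} hold at every vertex.

Any $\sigma\in G_n$ satisfies
$\sigma(\Delta(u))=\sgn(\sigma_u)\Delta(\sigma(u))$ for all $u$ of level less
than $n$. For $y$ of level at most $n-2$, apply $\sigma$ to \eqref{Eq: Delta},
and divide by \eqref{Eq: Delta} at the vertex $\sigma(y)$. The result is
\eqref{Eq: parity}.
\end{proof}

To supply the element $g$ of Proposition~\ref{Prop: generation}, we use the
following local condition.
\begin{equation}
\label{Eq: local}
\tag{$*$}
\begin{gathered}
\text{There is a discrete valuation $v\colon K^\times\to\ZZ$ with $v(3)=0$
such that}\\
\text{$v(x)$ or $v(1-x)$ is an odd integer greater than $-2v(2)$.}
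\end{gathered}
\end{equation}
We also use the basic property of Newton polygons \cite[Ch.~II,
\S6]{Neukirch}: over a complete discretely valued field, a segment of slope
$-s$ and horizontal length $\ell$ gives a factor of degree $\ell$, defined over
that field, whose roots all have valuation $s$.

\begin{lemma}
\label{Lem: local}
Assume \eqref{Eq: local}, and let $n\geq1$. There are a vertex $w$ at level
$n-1$ and an element $g\in G_n$ that fixes $w$ and each of its siblings (if
any), and is a transposition at $w$.
\end{lemma}

\begin{proof}
Since $f(1-z)=1-f(z)$, the map $z\mapsto1-z$ is a Galois-equivariant
isomorphism between the preimage trees of $x$ and $1-x$. We may therefore
assume that $v(x)$ is odd and greater than $-2v(2)$. Let $F_0$ be the
completion of $K$ at $v$. Extend $v$ to a separable closure $\Omega$ of $F_0$,
and embed $K_n$ in $\Omega$ over $K$.

If $y\in\Omega^\times$ and $v(y)>-2v(2)$, then the Newton polygon of
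$-2z^3+3z^2-y$ has vertices
\[
(0,v(y)),\qquad(2,0),\qquad(3,v(2)).
\]
So $f(z)-y$ has a quadratic factor over $F_0(y)$ whose roots have valuation
$v(y)/2$, and this again exceeds $-2v(2)$. Starting from $x_0=x$ and repeatedly
choosing a root of this factor, we obtain points $x_k$ and fields
$F_k=F_0(x_k)$ with
\[
f(x_k)=x_{k-1},\qquad v(x_k)=v(x)/2^k,\qquad [F_k:F_{k-1}]\leq2 .
\]
As $v(x)$ is odd, $F_k/F_0$ has ramification index at least $2^k$, so
$[F_k:F_{k-1}]=2$ for every $k\geq1$. Thus $f(z)-x_{k-1}$ is the product of a
linear and an irreducible quadratic factor over $F_{k-1}$, and it splits in
$F_k$.

Take $w=x_{n-1}$. Then $w$ and its siblings lie in $F_{n-1}$, and the
nontrivial automorphism of $F_n/F_{n-1}$ transposes two children of $w$. Extend
this automorphism to $\Omega$, and let $g$ be its restriction to $K_n$.
\end{proof}

\begin{theorem}
\label{Thm: main}
Assume \eqref{Eq: local}, and let $n\geq1$. If $f^n(z)-x$ is irreducible over
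$K$, then $G_n=E_n$ for the labeling of Lemma~\ref{Lem: upper}.
\end{theorem}

\begin{proof}
The group $G_n$ is transitive on the leaves of $T_n$, so $G_m$ is transitive on
the leaves of $T_m$ for every $m\leq n$. By Lemma~\ref{Lem: local}, the
transitive group $G_1$ contains a transposition, and so $G_1=\fS_3=E_1$. If
$2\leq m\leq n$ and $G_{m-1}=E_{m-1}$, then $G_m\subseteq E_m$ satisfies
conditions (a) and (b) of Proposition~\ref{Prop: generation}, and
Lemma~\ref{Lem: local} gives (c). Hence $G_m=E_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: intro}]
We have $f(z)\equiv z^3\pmod 3$, so $f^n(z)\equiv z^{3^n}\pmod 3$. Since
$f^n(0)=0$ and $v_\qq(x)=1$, the polynomial $f^n(z)-x$ is Eisenstein at $\qq$,
which proves (1). The equation $v_\qq(x)=1$ also shows that $x\neq0,1$. Because
$v_\pp(3)=0$ and $-2v_\pp(2)\leq-2$, condition \eqref{Eq: local} holds with
$v=v_\pp$, and (2) follows from Theorem~\ref{Thm: main}. The Hausdorff
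dimension was computed in Proposition~\ref{Prop: dimension}.
\end{proof}

\begin{example}
Let $K=\QQ$ and $x=21$. Theorem~\ref{Thm: intro} does not apply, since
$v_2(x)=0$ and $v_2(1-x)=2$. However, $f^n(z)-21$ is Eisenstein at $3$, and
\eqref{Eq: local} holds with $v=v_7$. Hence $G_n\cong E_n$ for all $n\geq1$.
\end{example}

\section{The geometric case}
\label{Sec: geometric}

In \cite[\S4]{BFHJY}, the Galois group over $\bar\QQ(t)$ is deduced from
Theorem~\ref{Thm: intro} by specialization; see \cite{BEK,Juul} for other
approaches. Here it is an instance of Theorem~\ref{Thm: main}.

\begin{corollary}
Let $k$ be a field of characteristic other than $2$ and $3$, and let $t$ be an
indeterminate. Then $\Gal\big(f^n(z)-t/k(t)\big)\cong E_n$ for all $n\geq1$.
\end{corollary}

\begin{proof}
The polynomial $t-f^n(z)$ is monic and linear in $t$, so it is irreducible in
$k[z,t]$, and hence over $k(t)$ by Gauss's lemma. The $t$-adic valuation has
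$v(2)=v(3)=0$ and $v(t)=1$, so \eqref{Eq: local} holds with $x=t$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDNSWW}
R.~L. Benedetto, W.~DeGroot, X.~Ni, J.~Seid, A.~Wei, and S.~Winton,
\emph{Arboreal Galois groups for cubic polynomials with colliding critical
points}, arXiv:2404.04034.

\bibitem{BFHJY}
R.~L. Benedetto, X.~Faber, B.~Hutz, J.~Juul, and Y.~Yasufuku,
\emph{A large arboreal Galois representation for a cubic postcritically finite
polynomial}, Res. Number Theory \textbf{3} (2017), Art.~29; arXiv:1612.03358.

\bibitem{BEK}
I.~I. Bouw, \"O.~Ejder, and V.~Karemaker,
\emph{Dynamical Belyi maps and arboreal Galois groups},
Manuscripta Math. \textbf{165} (2021), 1--34; arXiv:1811.10086.

\bibitem{HLW}
M.~Hlushchanka, O.~Lukina, and D.~Wardell,
\emph{Profinite geometric iterated monodromy groups of postcritically finite
polynomials in degree $3$}, arXiv:2507.05033.

\bibitem{Jones}
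R.~Jones, \emph{Galois representations from pre-image trees: an arboreal
survey}, Publ. Math. Besan\c{c}on (2013), 107--136.

\bibitem{Juul}
J.~Juul, \emph{Rational functions with large iterated monodromy groups},
arXiv:2612.27707.

\bibitem{Neukirch}
J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss., vol.~322,
Springer, 1999.

\bibitem{Odoni}
R.~W.~K. Odoni, \emph{The Galois theory of iterates and composites of
polynomials}, Proc. London Math. Soc. (3) \textbf{51} (1985), 385--414.

\bibitem{Peng}
W.~Peng, \emph{A unique chief series in the arboreal Galois group of Belyi
maps}, arXiv:2010.04846.

\end{thebibliography}

\end{document}
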